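\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[The difference Toda chain, one particle at a time]
{An inductive diagonalization of the difference Toda chain with Askey-Wilson boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of van Diejen and Emsiz that diagonalizes the open difference Toda chain with a boundary interaction of Askey-Wilson type. The eigenvalue equation follows by induction on the number of particles, from the two leading coefficients of the wave function in one spectral variable. Orthogonality and the Plancherel measure are then deduced from this equation. The only special-function input concerns the Askey-Wilson polynomials in one variable.
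\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The wave functions of Ruijsenaars' open difference Toda chain \cite{rui} are Macdonald polynomials at $t=0$ \cite{glo}. Van Diejen and Emsiz \cite[Thm.~1]{de} extended this fact to the chain with a four-parameter boundary interaction from \cite{die:toda}, whose wave functions are the Macdonald-Koornwinder polynomials \cite{koo} at $t=0$. Their proof starts from the orthogonality relations, the norms and the Pieri formula at generic $t$. It then passes to the limit, with a multivariate rational identity controlling the potential. The formulas at generic $t$ are substantial theorems: they were established through duality and double affine Hecke algebras \cite{die:dual,sah:dual,mac}, and later through interpolation polynomials \cite{rai}. The derivation of the Toda Hamiltonians by Di Francesco and Kedem \cite{dk:duality} also rests on duality at generic $t$.

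This note proves the diagonalization theorem, on its full parameter domain, without introducing $t$. No result on multivariate orthogonal polynomials is assumed. We filter the symmetric polynomials by their degree in a single variable, and identify each layer with a space of polynomials in the remaining variables. Multiplication by the energy connects only neighboring layers, and its three blocks are read off from a two-term expansion at infinity. The outcome is the identity \eqref{step}, which attaches one particle to the free end of the chain. Its iteration produces the Hamiltonian from the Askey-Wilson recurrence. The orthogonality and the norms follow because multiplication by the energy is symmetric.

Several ingredients are borrowed. The operator $D$ below is Koornwinder's operator at $t=0$, which is the dual Hamiltonian of \cite{de}. We verify its basic properties by the usual arguments (cf.\ \cite{koo}). Its companions $R$ and $L$ are four-parameter versions of the ladder operators of Di Francesco and Kedem \cite{dk:classical,dk:duality}, which go back to Kirillov and Noumi \cite{kn} in type $A$; see \cite{sah:raising} for ladder operators in one variable. In \cite{dk:duality} the raising property is obtained with the help of the Pieri formula, whereas here the implication is reversed. Recursion in the particle number is familiar for Toda chains in the form of integral representations \cite{kl,bdk}. Finally, the total mass of the spectral measure is a special case of Gustafson's integral \cite{gus}. We recover it by Darboux's method, which was applied to the Askey-Wilson polynomials in \cite{iw}.

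Sections \ref{sec2} and \ref{sec3} describe the Hamiltonian and the wave functions. Section \ref{sec4} states the theorem and reduces it to two formulas. The induction step is derived in Section \ref{sec5}, and the two formulas are proved in Sections \ref{sec6} and \ref{sec7}. The one-variable facts that we need are in Appendix \ref{appA}.

\section{The difference Toda Hamiltonian}\label{sec2}
As in \cite{de}, the parameters satisfy
\[
0<q<1,\qquad \hat t_0,\ldots,\hat t_3\in(-1,1)\setminus\{0\},\qquad \hat t_0>0,\qquad \hat t_0\hat t_1\hat t_2\hat t_3>0 .
\]
Let $s_k$ be the $k$th elementary symmetric function of $\hat t_0,\ldots,\hat t_3$, and put
\[
t_0:=\sqrt{s_4/q},\qquad t_r:=\hat t_0\hat t_r/t_0\quad(r=1,2,3).
\]
Products over $r$ run from $0$ to $3$ unless indicated otherwise, and $\epsilon$ takes the values $\pm1$. We write $(y)_m:=\prod_{l=0}^{m-1}(1-yq^l)$ and $(y,y')_m:=(y)_m(y')_m$.

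The boundary interaction is built from the following functions of an integer $l\ge0$:
\begin{gather*}
w_+(l):=\frac{\prod_r(1-t_0t_rq^l)}{(1-t_0^2q^{2l})(1-t_0^2q^{2l+1})},\qquad
w_-(l):=\frac{\prod_r(1-t_0t_r^{-1}q^l)}{(1-t_0^2q^{2l})(1-t_0^2q^{2l-1})},\\
\beta_\epsilon(l):=\frac{c_\epsilon}{(1-\epsilon t_0q^{l-1/2})(1-\epsilon t_0^{-1}q^{-l-1/2})},\qquad
c_\epsilon:=\frac{1}{2\hat t_0}\prod_r(1-\epsilon q^{-1/2}t_r).
\end{gather*}
Here and below, the removable singularities at $t_0=1$ and $t_0=q^{1/2}$ are filled in by continuity. In particular $w_-(0)=0$.

Let $\Lambda$ be the set of $\lambda\in\mathbb Z^n$ with $\lambda_1\ge\cdots\ge\lambda_n\ge0$, and let $e_1,\ldots,e_n$ be the unit vectors. (The lattice in \cite{de} is a translate $\rho_0+\Lambda$; we drop the shift.) The Hamiltonian acts on $\phi:\Lambda\to\mathbb C$ by
\begin{subequations}
\begin{equation}\label{H}
(H\phi)(\lambda):=u(\lambda)\phi(\lambda)
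+\sum_{j:\,\lambda+e_j\in\Lambda}v_j^+(\lambda)\phi(\lambda+e_j)
+\sum_{j:\,\lambda-e_j\in\Lambda}v_j^-(\lambda)\phi(\lambda-e_j),
\end{equation}
where
\begin{align}
v_j^+(\lambda)&:=(1-q^{\lambda_{j-1}-\lambda_j})\,w_+(\lambda_n)^{\delta_{j,n}},\\
v_j^-(\lambda)&:=(1-q^{\lambda_j-\lambda_{j+1}})(1-t_0^2q^{\lambda_{n-1}+\lambda_n})^{\delta_{j,n-1}+\delta_{j,n}}\,w_-(\lambda_n)^{\delta_{j,n}},\\
u(\lambda)&:=\sum_\epsilon\beta_\epsilon(\lambda_n)(1-\epsilon t_0q^{\lambda_{n-1}+1/2}).
\end{align}
\end{subequations}
The conventions $\lambda_0=+\infty$ and $\lambda_{n+1}=-\infty$ make these formulas meaningful for all $n\ge1$. Since $qt_0^2=s_4<1$ and $|\hat t_r|<1$, we have $v_j^\pm(\lambda)>0$ whenever $\lambda\pm e_j\in\Lambda$.

The state space is $\ell^2(\Lambda,\Delta)$, with the positive weights\footnote{The arXiv text of \cite{de} has $(q)_\infty$ in place of $(q)_\infty^n$. This is a misprint: the $n$th power is what the limit of the norm formula in its appendix gives, and it is confirmed in Section \ref{sec7}. The constant matters only for the normalization of the transform.}
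\begin{equation}\label{Delta}
\Delta_\lambda:=\frac{(q)_\infty^n\prod_{0\le r<s\le3}(\hat t_r\hat t_s)_\infty}
{(qt_0^2)_{\lambda_{n-1}+\lambda_n}\prod_{1\le j<n}(q)_{\lambda_j-\lambda_{j+1}}}\,
\frac{1-t_0^2q^{2\lambda_n}}{1-t_0^2}\prod_r\frac{(t_0t_r)_{\lambda_n}}{(qt_0t_r^{-1})_{\lambda_n}} .
\end{equation}
The last two factors get multiplied by $w_+(\lambda_n)/w_-(\lambda_n+1)$ when $\lambda_n$ increases by one. From this one reads off that
\begin{equation}\label{balance}
\Delta_\lambda v_j^+(\lambda)=\Delta_{\lambda+e_j}v_j^-(\lambda+e_j)\qquad(\lambda,\lambda+e_j\in\Lambda).
\end{equation}

\section{Deformed hyperoctahedral $q$-Whittaker functions}\label{sec3}
For $\xi\in\mathbb T:=\mathbb R^n/2\pi\mathbb Z^n$ put
\[
z_j:=e^{i\xi_j},\qquad x_j:=z_j+z_j^{-1},\qquad E:=x_1+\cdots+x_n=2\sum_j\cos\xi_j .
\]
The group $W$ of signed permutations acts by permuting and inverting the $z_j$. Let $\mathcal P$ be the space of real $W$-invariant Laurent polynomials in $z$, that is, of real symmetric polynomials in $x_1,\ldots,x_n$. It has the basis $m_\lambda:=\sum_{\nu\in W\lambda}z^\nu$, $\lambda\in\Lambda$. We write $\mu\le\lambda$ if $\mu_1+\cdots+\mu_k\le\lambda_1+\cdots+\lambda_k$ for all $k$.

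The spectral measure on $\mathbb A:=\{\pi>\xi_1>\cdots>\xi_n>0\}$ has the density
\begin{equation}
\hat\Delta:=\frac1{(2\pi)^n}\prod_{j<k}\bigl|(z_jz_k,z_j/z_k)_\infty\bigr|^2
\prod_j\left|\frac{(z_j^2)_\infty}{\prod_r(\hat t_rz_j)_\infty}\right|^2 .
\end{equation}
Denote the inner product of $L^2(\mathbb A,\hat\Delta\,\mathrm d\xi)$ by $\langle\cdot,\cdot\rangle$. As $\hat\Delta$ is $W$-invariant,
\[
\langle P,Q\rangle=\frac1{2^nn!}\int_{\mathbb T}PQ\,\hat\Delta\,\mathrm d\xi\qquad(P,Q\in\mathcal P).
\]
The deformed hyperoctahedral $q$-Whittaker function $p_\lambda$ is the unique polynomial in $m_\lambda+\operatorname{span}\{m_\mu:\mu<\lambda\}$ that is orthogonal to all $m_\mu$ with $\mu<\lambda$. The wave function is
\begin{equation}\label{psi}
\psi_\lambda:=N_{\lambda_n}p_\lambda,\qquad N_l:=\frac{(t_0^2)_{2l}}{\prod_r(t_0t_r)_l}.
\end{equation}
Note that $N_0=1$ and $N_l/N_{l+1}=w_+(l)>0$.

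\section{Diagonalization}\label{sec4}
The following is \cite[Thm.~1]{de}, including the unitarity of the transform that appears in it.

\begin{theorem}[Diagonalization]\label{main}
(i). The Hamiltonian $H$ \eqref{H} is bounded and self-adjoint on $\ell^2(\Lambda,\Delta)$, and its spectrum is purely absolutely continuous.

(ii). The formulas
\begin{equation}\label{F}
\boldsymbol F\phi=\sum_{\lambda\in\Lambda}\phi(\lambda)\Delta_\lambda\psi_\lambda,\qquad
(\boldsymbol F^{-1}\hat\phi)(\lambda)=\langle\hat\phi,\psi_\lambda\rangle
\end{equation}
define a unitary map $\boldsymbol F:\ell^2(\Lambda,\Delta)\to L^2(\mathbb A,\hat\Delta\,\mathrm d\xi)$ and its inverse. One has $H=\boldsymbol F^{-1}\circ E\circ\boldsymbol F$, where $E$ acts by multiplication.
\end{theorem}

\begin{proof}
In Sections \ref{sec5}--\ref{sec7} we prove that
\begin{subequations}
\begin{gather}
E\psi_\lambda=u(\lambda)\psi_\lambda
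+\sum_{j:\,\lambda+e_j\in\Lambda}v_j^+(\lambda)\psi_{\lambda+e_j}
+\sum_{j:\,\lambda-e_j\in\Lambda}v_j^-(\lambda)\psi_{\lambda-e_j},\label{pieri}\\
\langle\psi_\lambda,\psi_\mu\rangle=\delta_{\lambda,\mu}\,\Delta_\lambda^{-1}.\label{orth}
\end{gather}
\end{subequations}
The $\psi_\lambda$ span $\mathcal P$, whose complexification is dense in $L^2(\mathbb A,\hat\Delta\,\mathrm d\xi)$ by the Stone-Weierstrass theorem. Hence \eqref{orth} makes $\boldsymbol F$ unitary, with the stated inverse. For every $\hat\phi\in L^2(\mathbb A,\hat\Delta\,\mathrm d\xi)$, Eq.~\eqref{pieri} gives
\[
(\boldsymbol F^{-1}E\hat\phi)(\lambda)=\langle\hat\phi,E\psi_\lambda\rangle=(H\boldsymbol F^{-1}\hat\phi)(\lambda),
\]
which proves (ii). The function $E$ is real and bounded. Its gradient vanishes nowhere on $\mathbb A$, so preimages of null sets under $E$ are null. This proves (i).
\end{proof}

\section{Adding a particle}\label{sec5}
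A prime indicates that an object is formed with the $n-1$ variables $z_2,\ldots,z_n$ and the same parameters. Thus $E=x_1+E'$. We also put $\lambda':=(\lambda_2,\ldots,\lambda_n)$.

\subsection{Layers}
Let $\mathcal P_d\subset\mathcal P$ consist of the polynomials of degree at most $d$ in $x_1$, with $\mathcal P_{-1}:=0$. Let $\mathcal V_d$ be the orthogonal complement of $\mathcal P_{d-1}$ in the finite-dimensional space $\mathcal P_d$.

Suppose that $n\ge2$. Every $P\in\mathcal P_d$ has an expansion
\begin{equation}\label{fg}
P=fz_1^d+gz_1^{d-1}+O(z_1^{d-2})\qquad(z_1\to\infty)
\end{equation}
with $f,g\in\mathcal P'_d$. The map $P\mapsto f$ has kernel $\mathcal P_{d-1}$. It is onto $\mathcal P_d'$, since it sends $m_{(d,\mu)}$ to $m_\mu$. So for each $f\in\mathcal P_d'$ there is exactly one element $J_df\in\mathcal V_d$ with leading coefficient $f$. We set $J_{-1}:=0$ and define
\begin{equation}\label{Psi}
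\Psi_l:=\psi_l\quad(n=1),\qquad \Psi_\lambda:=J_{\lambda_1}\Psi_{\lambda'}\in\mathcal V_{\lambda_1}\quad(n\ge2).
\end{equation}
We shall prove \eqref{pieri} and \eqref{orth} for the $\Psi_\lambda$, and check at the end that $\Psi_\lambda=\psi_\lambda$.

\subsection{Three difference operators}
For any $n\ge1$, let $\hat T_j$ replace $z_j$ by $qz_j$, and put
\[
V_{j,\epsilon}:=\frac{\prod_r(1-\hat t_rz_j^\epsilon)}{(1-z_j^{2\epsilon})(1-qz_j^{2\epsilon})}
\prod_{k\ne j}\frac1{1-z_j^\epsilon x_k+z_j^{2\epsilon}},\qquad
S_a:=\sum_{j,\epsilon}z_j^{-a\epsilon}V_{j,\epsilon}(\hat T_j^\epsilon-1).
\]
The operators that we need are
\begin{equation}
L:=S_{-1},\qquad D:=S_0,\qquad R:=S_1+E-s_1 .
\end{equation}
They preserve $\mathcal P$. Indeed, for $P\in\mathcal P$ the difference $\hat T_j^\epsilon P-P$ is divisible by $1-qz_j^{2\epsilon}$, and $1-z_j^\epsilon x_k+z_j^{2\epsilon}=z_j^\epsilon(x_j-x_k)$. So the product of $S_aP$ with the Weyl denominator $\prod_j(z_j-z_j^{-1})\prod_{j<k}(x_j-x_k)$ is an anti-invariant Laurent polynomial. It is therefore divisible by that denominator.

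For the rest of this section $n\ge2$. As $z_1\to\infty$,
\begin{gather*}
V_{1,-1}=1+(E'-s_1)z_1^{-1}+O(z_1^{-2}),\qquad
V_{1,1}=t_0^2z_1^{2-2n}+O(z_1^{1-2n}),\\
V_{j,\epsilon}=-z_j^{-\epsilon}V'_{j,\epsilon}\,z_1^{-1}+O(z_1^{-2})\qquad(j>1).
\end{gather*}
Hence, for $P$ as in \eqref{fg},
\begin{subequations}
\begin{align}
DP&=(q^{-d}-1)fz_1^d\label{Dexp}\\
&\quad+\bigl((q^{1-d}-1)g+q^{-d}(E'-s_1)f-R'f\bigr)z_1^{d-1}+O(z_1^{d-2}),\nonumber\\
LP&=(\theta_df-D'f)z_1^{d-1}+O(z_1^{d-2}),\label{Lexp}
\end{align}
\end{subequations}
where
\[
\theta_d:=(q^{-d}-1)(1-\delta_{n,2}\,t_0^2q^d).
\]
In particular $D\mathcal P_d\subset\mathcal P_d$ and $L\mathcal P_d\subset\mathcal P_{d-1}$. Taking $P=E$ in \eqref{Dexp}, and using $R'1=E'-s_1$, we also find
\begin{equation}\label{DE}
D(E)=(q^{-1}-1)(E-s_1).
\end{equation}

\begin{lemma}[Adjoints and Commutator]\label{adjoint}
For $n\ge2$ and $P,Q\in\mathcal P$,
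\[
\langle DP,Q\rangle=\langle P,DQ\rangle,\qquad
q\langle LP,Q\rangle=\langle P,RQ\rangle,\qquad
[D,E]=(1-q)(q^{-1}R-L).
\]
\end{lemma}

\begin{proof}
Put $M_a:=\sum_{j,\epsilon}z_j^{-a\epsilon}V_{j,\epsilon}\hat T_j^\epsilon$, so that $S_a=M_a-M_a(1)$. Since
\[
\hat T_j^\epsilon(E)-E=(1-q)(q^{-1}z_j^{-\epsilon}-z_j^\epsilon),
\]
we have $[D,E]=(1-q)(q^{-1}M_1-M_{-1})$. Applying this to $1$ and comparing with \eqref{DE} gives $M_1(1)-qM_{-1}(1)=E-s_1$. Thus
\begin{equation}\label{RL}
R=M_1-qM_{-1}(1),\qquad L=M_{-1}-M_{-1}(1),
\end{equation}
and the commutator formula follows.

The function
\begin{equation}\label{Omega}
\Omega_j(y):=\frac{(y^2)_\infty\prod_{k\ne j}(yz_k,y/z_k)_\infty}{\prod_r(\hat t_ry)_\infty}
\end{equation}
is holomorphic for $|y|\le1$ and satisfies $V_{j,1}\Omega_j(z_j)=\Omega_j(qz_j)$. Up to a factor independent of $z_j$, the weight $\hat\Delta$ equals $\Omega_j(z_j)\Omega_j(1/z_j)$. So $V_{j,1}\hat\Delta$ is proportional to $\Omega_j(qz_j)\Omega_j(1/z_j)$, which is holomorphic for $1\le|z_j|\le q^{-1}$ and invariant under $z_j\mapsto1/(qz_j)$. This substitution interchanges $P$ with $\hat T_jP$, and $Q$ with $\hat T_jQ$. Performing it and moving the contour back to the unit circle, we get
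\[
\int_{\mathbb T}z_j^{-a}V_{j,1}(\hat T_jP)\,Q\,\hat\Delta\,\mathrm d\xi
=q^a\int_{\mathbb T}z_j^{a}V_{j,1}\,P\,(\hat T_jQ)\,\hat\Delta\,\mathrm d\xi .
\]
Inverting $z_j$ gives the corresponding identity for $\epsilon=-1$. Summation shows that $M_a$ and $q^aM_{-a}$ are adjoint under the integral over $\mathbb T$. The case $a=0$ gives the first formula of the lemma. The case $a=-1$, together with \eqref{RL}, gives the second.
\end{proof}

\subsection{The induction step}
\begin{proposition}[Adding a Particle]\label{add}
Let $n\ge2$ and $f\in\mathcal P'_d$. Then
\begin{subequations}
\begin{gather}
DJ_df=(q^{-d}-1)J_df,\qquad RJ_df=q^{-d}J_{d+1}f,\label{DR}\\
EJ_df=J_{d+1}f+J_d(E'-q^dR')f+q^dJ_{d-1}(\theta_d-D')f .\label{step}
\end{gather}
\end{subequations}
In particular, the arguments of $J_d$ and $J_{d-1}$ in \eqref{step} lie in $\mathcal P'_d$ and $\mathcal P'_{d-1}$, respectively.
\end{proposition}

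\begin{proof}
The operator $D$ is symmetric and preserves each $\mathcal P_d$, so it preserves $\mathcal V_d$. By the leading term of \eqref{Dexp}, it acts there as the scalar $q^{-d}-1$.

Let $P:=J_df$. Multiplication by $E$ is symmetric and raises the degree by one. Hence
\[
EP=P_++P_0+P_-\in\mathcal V_{d+1}\oplus\mathcal V_d\oplus\mathcal V_{d-1}.
\]
The coefficient of $z_1^{d+1}$ shows that $P_+=J_{d+1}f$.

To find $P_-$, apply the commutator formula to $P$. It becomes
\[
q^{-1}RP-LP=q^{-d}(q^{-1}P_+-P_-).
\]
Here $LP$ and $P_-$ lie in $\mathcal P_d$. The polynomial $P_+$ is orthogonal to $\mathcal P_d$, and so is $RP$, because $L\mathcal P_d\subset\mathcal P_{d-1}\perp P$. Therefore $RP=q^{-d}P_+$ and $P_-=q^dLP$. The first equality completes \eqref{DR}. The second, with \eqref{Lexp}, gives $P_-=q^dJ_{d-1}(\theta_d-D')f$.

To find $P_0$, let $g_d$ be the coefficient of $z_1^{d-1}$ in $J_df$. By \eqref{Dexp}, the eigenvalue equation in \eqref{DR} implies
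\[
(1-q)g_d=(E'-s_1)f-q^dR'f .
\]
The same holds with $d+1$ in place of $d$, so $g_d-g_{d+1}=-q^dR'f$. The coefficient of $z_1^d$ in $P_0$ is that in $EP-J_{d+1}f$, namely $E'f+g_d-g_{d+1}$. Thus $P_0=J_d(E'-q^dR')f$.
\end{proof}

\section{The eigenvalue equation}\label{sec6}
\begin{proposition}[Pieri Formula]\label{pieri:prp}
The polynomials $\Psi_\lambda$ satisfy \eqref{pieri}.
\end{proposition}

\begin{proof}
For $n=1$ this is the Askey-Wilson recurrence \eqref{rec}. Let $n\ge2$, write $d:=\lambda_1$ and $l:=\lambda_2$, and take $f=\Psi_{\lambda'}$ in \eqref{step}. We identify the three terms on the right.

The first is $\Psi_{\lambda+e_1}$, in agreement with $v_1^+=1$.

For the third, note that $D'f=\theta_lf$. This is \eqref{DR} if $n>2$, and \eqref{qde} if $n=2$. Since
\[
q^d(\theta_d-\theta_l)=(1-q^{d-l})(1-\delta_{n,2}\,t_0^2q^{d+l}),
\]
the third term is $v_1^-(\lambda)\Psi_{\lambda-e_1}$ when $d>l$, and it vanishes when $d=l$.

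For the middle term, suppose first that $n>2$. By induction, $E'f$ is given by \eqref{pieri} for $\lambda'$. Its coefficients are $u(\lambda)$ and the $v_j^\pm(\lambda)$ with $j\ge2$, except that $\Psi_{(l+1,\lambda_3,\ldots,\lambda_n)}$ occurs with coefficient $1$. By \eqref{DR},
\[
q^dR'f=q^{d-l}\,\Psi_{(l+1,\lambda_3,\ldots,\lambda_n)} .
\]
Subtracting this changes the exceptional coefficient to $1-q^{d-l}=v_2^+(\lambda)$, which vanishes if $d=l$. If instead $n=2$, then \eqref{rec} and \eqref{R1} give
\begin{align*}
(E'-q^dR')\Psi_l={}&(1-q^{d-l})w_+(l)\Psi_{l+1}+(1-t_0^2q^{d+l})w_-(l)\Psi_{l-1}\\
&+\sum_\epsilon\beta_\epsilon(l)(1-\epsilon t_0q^{d+1/2})\,\Psi_l ,
\end{align*}
and these coefficients are $v_2^+(\lambda)$, $v_2^-(\lambda)$ and $u(\lambda)$. In both cases, applying $J_d$ yields the remaining terms of \eqref{pieri}.
\end{proof}

\section{Orthogonality and normalization}\label{sec7}
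\subsection{Orthogonality}
We show by induction on $j$ that $\Psi_\lambda\perp\Psi_\mu$ unless the first $j$ parts of $\lambda$ and $\mu$ agree. For $j=1$ this holds by construction.

Assume the claim for $j$. Let $\lambda$ and $\mu$ share their first $j$ parts, with $\lambda-e_j\in\Lambda$. Expand both sides of $\langle E\Psi_{\lambda-e_j},\Psi_\mu\rangle=\langle\Psi_{\lambda-e_j},E\Psi_\mu\rangle$ by Proposition \ref{pieri:prp}. Only terms with matching $j$th parts survive, so
\begin{equation}\label{descent}
v_j^+(\lambda-e_j)\langle\Psi_\lambda,\Psi_\mu\rangle=v_j^-(\mu)\langle\Psi_{\lambda-e_j},\Psi_{\mu-e_j}\rangle .
\end{equation}
The right side is to be read as zero if $\mu-e_j\notin\Lambda$. The coefficient on the left is positive.

Now let $j<n$, and let $\lambda$ and $\mu$ share their first $j$ parts while $\lambda_{j+1}<\mu_{j+1}$. Then $\lambda-e_j\in\Lambda$ automatically. We may therefore use \eqref{descent} to lower the common $j$th part repeatedly. Once it reaches $\mu_{j+1}$, the right side is zero. Hence $\langle\Psi_\lambda,\Psi_\mu\rangle=0$, which proves the claim for $j+1$.

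Thus the $\Psi_\lambda$ are pairwise orthogonal. Taking $\mu=\lambda$ in \eqref{descent} and comparing with \eqref{balance}, we see that $\Delta_\lambda\|\Psi_\lambda\|^2$ is unchanged when a part of $\lambda$ is lowered. Since $\Psi_0=1$, it follows that
\begin{equation}\label{norm}
\Delta_\lambda\|\Psi_\lambda\|^2=\Delta_0I_n,\qquad I_n:=\langle1,1\rangle ,
\end{equation}
where $\Delta_0$ is the weight \eqref{Delta} at $\lambda=0$.

\subsection{Total mass}
To obtain \eqref{orth} we need $\Delta_0I_n=1$. For $n=1$ this is the Askey-Wilson integral \eqref{AWint}. In view of \eqref{Delta}, it then suffices to prove
\begin{equation}\label{mass}
I_{n-1}=(q)_\infty(qt_0^2)_\infty^{\delta_{n,2}}\,I_n\qquad(n\ge2).
\end{equation}
Let $P_d:=\Psi_{(d,0,\ldots,0)}=J_d1$. By \eqref{norm}, $\|P_d\|^2=(q)_d(qt_0^2)_d^{\delta_{n,2}}I_n$, which is bounded in $d$. Define $Q_d$ by
\begin{equation}\label{gen}
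\frac{(q)_\infty\prod_r(\hat t_ry)_\infty}{\prod_j(yz_j,y/z_j)_\infty}=\sum_{d\ge0}Q_d\,y^d .
\end{equation}
Euler's series $1/(y)_\infty=\sum_ky^k/(q)_k$ shows that $Q_d\in\mathcal P_d$, with leading coefficient $(q)_\infty/(q)_d$. Hence
\begin{equation}\label{PQ}
\langle P_d,Q_d\rangle=\frac{(q)_\infty}{(q)_d}\|P_d\|^2=(q)_\infty(qt_0^2)_d^{\delta_{n,2}}\,I_n .
\end{equation}

On the other hand, for $\xi\in\mathbb A$ the only poles of \eqref{gen} in $|y|\le q^{-1/2}$ are the simple poles $y=z_j^{-\epsilon}$. On the circle $|y|=q^{-1/2}$ the function is bounded uniformly in $\xi$. By the residue theorem,
\[
Q_d=\sum_{j,\epsilon}\frac{z_j^{\epsilon d}}{\Omega_j(z_j^{-\epsilon})}+O(q^{d/2})
\]
uniformly in $\xi$, with $\Omega_j$ as in \eqref{Omega}. Now use $2\pi\hat\Delta=\Omega_1(z_1)\Omega_1(1/z_1)\hat\Delta'$. By $W$-symmetry the $2n$ terms contribute equally to the integral over $\mathbb T$, so
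\[
\langle P_d,Q_d\rangle=\frac{2n}{2^nn!}\int_{\mathbb T'}
\Bigl(\frac1{2\pi}\int_0^{2\pi}z_1^dP_d\,\Omega_1(z_1)\,\mathrm d\xi_1\Bigr)\hat\Delta'\,\mathrm d\xi'+O(q^{d/2}).
\]
The inner integrand is holomorphic for $|z_1|\le1$ and equals $1$ at $z_1=0$. Thus $\langle P_d,Q_d\rangle=I_{n-1}+O(q^{d/2})$. Letting $d\to\infty$ in \eqref{PQ} gives \eqref{mass}.

\subsection{Triangularity}
It remains to identify $\Psi_\lambda$ with $\psi_\lambda$. Put $\mathcal M_\lambda:=\operatorname{span}\{m_\mu:\mu\le\lambda\}$. A polynomial $P\in\mathcal P$ lies in $\mathcal M_\lambda$ if and only if, for every $k$,
\[
P(yz_1,\ldots,yz_k,z_{k+1},\ldots,z_n)=O(y^{\lambda_1+\cdots+\lambda_k})\qquad(y\to\infty).
\]
For generic $z$ the coefficients $V_{j,\epsilon}$ stay bounded in these limits. Hence $D\mathcal M_\lambda\subset\mathcal M_\lambda$.

We claim that $\Psi_\lambda\in\mathcal M_\lambda$, and that the coefficient of $m_\lambda$ in it is $N_{\lambda_n}$. This is clear for $n=1$. For $n\ge2$, induction gives $\Psi_{\lambda'}=\sum_{\nu\le\lambda'}a_\nu m_\nu$ with $a_{\lambda'}=N_{\lambda_n}$. Put $d:=\lambda_1$ and
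\[
P:=\sum_{\nu\le\lambda'}a_\nu m_{(d,\nu)}\in\mathcal M_\lambda .
\]
Then $P-\Psi_\lambda\in\mathcal P_{d-1}$, so $m_\lambda$ has the same coefficient in $P$ and in $\Psi_\lambda$. By \eqref{DR},
\[
\Psi_\lambda=\prod_{0\le k<d}\frac{D+1-q^{-k}}{q^{-d}-q^{-k}}\;P\in\mathcal M_\lambda ,
\]
as claimed.

Consequently the $\Psi_\mu$ with $\mu<\lambda$ have the same span as the $m_\mu$ with $\mu<\lambda$. Since $\Psi_\lambda$ is orthogonal to this span, $\Psi_\lambda=N_{\lambda_n}p_\lambda=\psi_\lambda$. This establishes \eqref{pieri} and \eqref{orth}, and completes the proof of Theorem \ref{main}.

\appendix
\section{Askey-Wilson polynomials}\label{appA}
Let $n=1$ and $x=z+z^{-1}$. Then the $p_l$ are the monic Askey-Wilson polynomials. We quote three classical facts from \cite{aw}; the last two are written out in the monic normalization in \cite[Sec.~2]{koo:aw3}. They are the integral
\begin{equation}\label{AWint}
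I_1=\frac{(s_4)_\infty}{(q)_\infty\prod_{0\le r<s\le3}(\hat t_r\hat t_s)_\infty},
\end{equation}
the difference equation
\begin{equation}\label{qde}
Dp_l=(q^{-l}-1)(1-t_0^2q^l)\,p_l,
\end{equation}
and the recurrence $xp_l=p_{l+1}+b_lp_l+w_+(l-1)w_-(l)p_{l-1}$. In the recurrence the last term is absent for $l=0$, and
\[
b_l=q^{l-1}\frac{(1+s_4q^{2l-1})(qs_1+s_3)-q^{l-1}(1+q)(s_1s_4+qs_3)}{(1-s_4q^{2l-2})(1-s_4q^{2l})} .
\]
In particular $b_0=(s_1-s_3)/(1-s_4)$.

\begin{lemma}[One Particle]
For $n=1$,
\begin{subequations}
\begin{align}
x\psi_l&=w_+(l)\psi_{l+1}+w_-(l)\psi_{l-1}+\sum_\epsilon\beta_\epsilon(l)\,\psi_l,\label{rec}\\
R\psi_l&=q^{-l}w_+(l)\psi_{l+1}+t_0^2q^lw_-(l)\psi_{l-1}+t_0q^{1/2}\sum_\epsilon\epsilon\beta_\epsilon(l)\,\psi_l.\label{R1}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Put $\sigma:=t_0q^{1/2}=\sqrt{s_4}$, $\kappa:=s_1+s_3/q$ and $y_l:=q^{-l}+t_0^2q^l$. Multiplying out the definitions of Section \ref{sec2} gives
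\begin{equation}\label{beta}
c_\epsilon=\frac{(1-\epsilon\sigma/q)(s_3-\epsilon\sigma s_1)}{2\sigma^2},\qquad
(1+q^{-1}-\epsilon y_l/\sigma)\,\beta_\epsilon(l)=c_\epsilon .
\end{equation}
Thus $c_1+c_{-1}=s_3/s_4+s_1/q$ and $\sigma(c_1-c_{-1})=-\kappa$. Adding the two fractions $\beta_\epsilon(l)$, we get
\[
\sum_\epsilon\beta_\epsilon(l)=\frac{\kappa y_l-(1+q^{-1})(s_3+s_1s_4/q)}{y_l^2-(1+q^{-1})^2s_4}=b_l .
\]
Since $N_l/N_{l+1}=w_+(l)$, this proves \eqref{rec}. Multiplying the second relation in \eqref{beta} by $\epsilon\sigma$ and summing over $\epsilon$ gives moreover
\begin{equation}\label{yb}
y_lb_l-\kappa=(1+q^{-1})\,\sigma\sum_\epsilon\epsilon\beta_\epsilon(l).
\end{equation}

Next, $\hat T^\epsilon(x)-qx=(q^{-1}-q)z^{-\epsilon}$ implies the operator identity
\[
D\circ x-qxD=(q^{-1}-q)S_1+D(x).
\]
By \eqref{qde} with $l=1$ we have $D(x)=(q^{-1}-1)\bigl((1-s_4)x-s_1+s_3\bigr)$. In terms of $Y:=D+1+t_0^2$, the identity therefore reads
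\[
(q^{-1}-q)R=Y\circ x-qxY-(1-q)\kappa .
\]
Apply this to $\psi_l$, using $Y\psi_l=y_l\psi_l$ and \eqref{rec}. The off-diagonal coefficients in \eqref{R1} follow from
\[
y_{l+1}-qy_l=(q^{-1}-q)q^{-l},\qquad y_{l-1}-qy_l=(q^{-1}-q)t_0^2q^l,
\]
and the diagonal coefficient follows from \eqref{yb}.
\end{proof}

\end{document}
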